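# Summing over the beam helicity: an optimal jet-charge probe of the axial $Zb\bar b$ coupling at the EIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing proposal for measuring the axial-vector $Zb\bar b$ coupling at the Electron-Ion Collider (EIC) is a single-spin asymmetry weighted by the jet charge. We show that the same events determine this coupling far better when the two beam helicities are added. For the $\gamma Z$ interference, the required luminosity falls by the factor $(g_A^e/Pg_V^e)^2\simeq360$ at polarization $P=70\%$, for any tagging performance and to all orders in QCD. At leading order we derive a sum rule that gives the attainable precision in terms of quark momentum fractions. The valence-quark background can be cancelled at a single beam energy without knowing its normalization, and we bound the information lost in doing so. We also find that the published luminosities for the spin asymmetry correspond to an error that omits the fluctuations of the jet charge. With these included, and for benchmark inputs, our observable needs 600 to 1000 times less luminosity than the asymmetry. With good $b$ tagging its statistical precision on the coupling is 3–6% at $100\ {\rm fb}^{-1}$.

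**Introduction:** The $Z$-pole data leave the sign of the right-handed $Zb\bar b$ coupling open, and the forward-backward asymmetry $A_{\rm FB}^b$ remains about two standard deviations from the Standard Model (SM) [1,2]. Reversing that sign interchanges the vector and axial-vector couplings. We call the resulting solution the mirror point.

Several ways to test it have been proposed. At the LHC they include $gg\to Zh$ [3] and a $b$-jet charge asymmetry in $b\bar b\ell^+\ell^-$ events, which is projected to reach $4\sigma$ to $6\sigma$ with $3\ {\rm ab}^{-1}$ [4]. Dermisek *et al.* [5] recently excluded the mirror point at more than $9.5\sigma$, assuming that dimension-six operators generate it. Their limit comes from the accompanying $Zhb\bar b$ contact term, which they also find to cancel the effect in $gg\to Zh$.

Deep-inelastic scattering (DIS) measures the vertex itself, one coupling at a time. The single-spin asymmetry of $b$-tagged events gives the vector coupling [6]. For the axial coupling, Li, Yan and Yuan [7] introduced the jet-charge weighted single-spin asymmetry (WSSA) $A_e^{bQ}$. To our knowledge it remains the only proposal for this coupling in DIS.

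Let a total luminosity $\mathcal L$ be shared equally between electron polarizations $hP$, with $h=\pm1$. For a weight $w(x,y)$ depending on the usual DIS variables, we form two sums over the $b$-tagged events,

$$
M_+[w]=\sum_i w_i\,Q_{J,i},\qquad M_-[w]=\sum_i h_i\,w_i\,Q_{J,i},
\tag{1}
$$

where $Q_J$ is the jet charge. The WSSA is $M_-[1]/(PM_+[1])$. We propose to measure $M_+[w]$ with a suitable weight. We prove that it is more sensitive than every $M_-[w]$, find the best weight, and show how to remove its main background.

The helicity-independent $\gamma Z$ term that we use is familiar from the structure function $xF_3$, which is normally isolated with beams of both lepton charges [1]. It is also present in the denominator of the WSSA in Ref. [7], where it was not exploited. Optimal event weights are a standard tool [8,9], also in the presence of background asymmetries [10]. What is new here is the comparison of the two moments, the sum rule and its bound, the background cancellation with an electron beam of one energy, and the corrected reach of the WSSA. All numbers below follow from closed formulas, stated inputs and values published in Ref. [7]. We have performed no simulation.

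**The jet charge:** We use $Q_J=\sum_{k\in{\rm jet}}Q_k(p_T^k/p_T^j)^\kappa$ [11], although any charge-odd tagger output can take its place. Its mean is $\bar Q_q$ for a jet of flavor $q$ and $-\bar Q_q$ for the antiquark. For electron helicity $\lambda=\pm1$, write the charge-weighted tagged cross section as $d\sigma_0^Q+\lambda\,d\sigma_1^Q$. Let $d\bar\sigma$ be the unweighted one, averaged over $\lambda$. The events form a Poisson process, so

$$
\langle M_+\rangle=\mathcal L\!\int\! w\,d\sigma_0^Q,\qquad
\langle M_-\rangle=\mathcal LP\!\int\! w\,d\sigma_1^Q,\qquad
{\rm Var}\,M_\pm=\mathcal L\!\int\! w^2\langle Q_J^2\rangle\,d\bar\sigma .
\tag{2}
$$

The two variances are equal because $h_i^2=1$. We measure sensitivity by $\chi^2=(\delta\langle M\rangle)^2/{\rm Var}\,M$, where $\delta$ is the shift from the SM.

The fluctuation of the WSSA about its SM value $A$ is, to first order, $(M_-[1]/P-AM_+[1])/\langle M_+[1]\rangle$. Dropping relative corrections quadratic in the percent-level spin asymmetries, Eq. (2) gives the error

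$$
\Delta A_e^{bQ}=\frac{1}{P\sqrt{\mathcal L\bar\sigma}}\;\frac{\sqrt{\langle Q_J^2\rangle}}{|\langle Q_J\rangle|},
\tag{3}
$$

with averages over the whole tagged sample. The first factor is the error of a counting asymmetry. The second is large, since quark and antiquark jets nearly cancel in $\langle Q_J\rangle$.

Reference [7] considers $s=19800\ {\rm GeV}^2$, $P=0.7$ and $p_T^j>5$ GeV. Its tagging rates for light, charm and bottom jets are (i) $(0.001,0.03,0.7)$ and (ii) $(0.01,0.2,0.5)$, giving $\bar\sigma=77$ and $417$ pb. With $\kappa_{V,A}$ the ratios of the couplings to their SM values, it finds $A_e^{bQ}=a_1/a_0$, where

$$
\begin{aligned}
a_1&=\{10.3,\ 120.5\}-13.0\,\kappa_A-4.6\,\kappa_V\kappa_A,\\
a_0&=-\{1073.9,\ 14748.5\}+117.2\,\kappa_A+\kappa_V\kappa_A .
\end{aligned}
\tag{4}
$$

The braces refer to (i) and (ii), and $a_{0,1}$ equal $\sigma^Q_{0,1}$ up to a common factor.

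At the mirror point $(\kappa_V,\kappa_A)=(1.46,0.67)$, the asymmetry moves by $4.71\times10^{-3}$ in (i) and $2.81\times10^{-4}$ in (ii). The first factor of Eq. (3) alone then gives $\chi^2=1$ at $0.60$ and $31\ {\rm fb}^{-1}$ per helicity. The quoted thresholds are $0.6$ and $36.4\ {\rm fb}^{-1}$. They therefore correspond to a counting error, without the second factor. We restore that factor below.

**DIS cross section:** The $Z$ boson couples to a fermion $f$ through $\gamma^\mu(g_V^f-g_A^f\gamma_5)$, with $g_A^e=-1/2$ and $g_V^e=-1/2+2s_W^2$. An electron of helicity $\lambda$ has the coupling $c_\lambda=g_V^e-\lambda g_A^e$.

We first compare $M_+$ and $M_-$ without expanding in $\alpha_s$. In single-boson exchange, the $\gamma Z$ interference is proportional to

$$
c_\lambda\,(L_S^{\mu\nu}+\lambda L_A^{\mu\nu})\,H_{\mu\nu}.
\tag{5}
$$

Here $L_S$ is the symmetric lepton tensor and $L_A$ is proportional to $\epsilon^{\mu\nu\rho\sigma}k_\rho k'_\sigma$. The part of $H$ linear in $g_A^b$ contains one vector and one axial current, and is a pseudotensor because QCD conserves parity.

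Now reflect the final hadrons in the lepton plane. For this part of $H$, the contraction with $L_S$ changes sign and the contraction with $L_A$ does not. We take the selection, the tag and $Q_J$ to be reflection symmetric, which neglects polarization effects in the weak decays of baryons. Only $L_A$ then survives the integration over hadrons, and

$$
\delta\!\int\! w\,(d\sigma_0^Q+\lambda\,d\sigma_1^Q)=(\lambda g_V^e-g_A^e)\,\mathcal F[w]\,\delta g_A^b .
\tag{6}
$$

The functional $\mathcal F$ contains the quark masses, QCD radiation, hadronization and tagging, and it does not depend on $\lambda$. Since the variances in Eq. (2) are equal, every weight satisfies

$$
\boxed{\ \frac{\chi^2(M_+[w])}{\chi^2(M_-[w])}=\left(\frac{g_A^e}{P\,g_V^e}\right)^2\simeq360\ }
\tag{7}
$$

for $s_W^2=0.2312$ and $P=0.7$. No choice of weight, cuts or tagger can make up this factor.

For absolute rates we work at leading order (LO), as Ref. [7] does for the hard scattering. Define $Q^2=xys$, $Y_\pm=1\pm(1-y)^2$ and

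$$
\mathcal K=\frac{2\pi\alpha^2}{xy^2s},\qquad
\eta=\frac{G_FQ^2\,\Pi}{2\sqrt2\,\pi\alpha},\qquad
\Pi=\frac{M_Z^2}{Q^2+M_Z^2}.
\tag{8}
$$

A quark of helicity $\lambda'$ scatters with amplitude proportional to $e_q-\eta c_\lambda(g_V^q-\lambda'g_A^q)$. Its square is multiplied by $1$ for $\lambda'=\lambda$ and by $(1-y)^2$ otherwise, and these factors are interchanged for antiquarks. With $q^\pm=q\pm\bar q$ and tagging rates $\epsilon_q$, this gives

$$
\frac{d\sigma^Q(\lambda)}{dx\,dy}=\mathcal K\sum_q\epsilon_q\bar Q_q\left[Y_+U_q\,q^-+Y_-W_q\,q^+\right],
\tag{9}
$$

$$
U_q=(e_q-\eta c_\lambda g_V^q)^2+(\eta c_\lambda g_A^q)^2,\qquad
W_q=2\lambda\eta c_\lambda g_A^q\,(e_q-\eta c_\lambda g_V^q).
\tag{10}
$$

The unweighted cross section follows by dropping $\bar Q_q$ and interchanging $q^+$ and $q^-$.

As $b^-=0$ at this order, the bottom quark enters Eq. (9) only through $W_b$. The pure $Z$ term in $W_b$ is proportional to $g_V^bg_A^b$, which is unchanged by interchanging the two couplings. At LO, Eq. (7) therefore holds for the full difference between the SM and the mirror point.

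Equation (4) provides an independent check. By Eq. (10), the ratio $117.2/13.0$ must equal $g_A^e/g_V^e$, which corresponds to $s_W^2\simeq0.222$. The ratio of the two $\kappa_V\kappa_A$ coefficients must then be $[(g_V^e)^2+(g_A^e)^2]/(2g_V^eg_A^e)=4.6$, as it is.

We can also compare directly with the WSSA. At the mirror point $|\delta a_0|=38.7$, whereas the combination $|\delta a_1-A\,\delta a_0|$ that the WSSA measures is $4.69$ in (i) and $4.12$ in (ii). The unweighted $M_+[1]$ thus gains factors of

$$
\left(\frac{\delta a_0}{P\,(\delta a_1-A\,\delta a_0)}\right)^2=139\ \ {\rm (i)},\qquad 180\ \ {\rm (ii)} .
\tag{11}
$$

These are below 360 mainly because of the smaller mixing angle. For a small shift of $\kappa_A$ alone, the pure $Z$ term helps the WSSA and the factors are 83 and 101.

**Sensitivity at the EIC:** We take $\bar Q_b$ and $\langle Q_J^2\rangle$ to be constants and define the dilution $D^2=\bar Q_b^2/\langle Q_J^2\rangle$. For simplicity $\langle Q_J^2\rangle$ is common to all flavors. Write the shift of $\langle M_+\rangle$ as $\int wS$ and its variance as $\int w^2V$, with integrals over $x$ and $y$. The $\gamma Z$ term gives

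$$
\begin{aligned}
S&=-2\mathcal L\,\mathcal K\,\epsilon_b\bar Q_b\,e_b\,g_A^e\,\delta g_A^b\;\eta\,Y_-\,b^+,\\
V&=\mathcal L\,\mathcal K\,\langle Q_J^2\rangle\,Y_+\sum_q\epsilon_qe_q^2\,r_q\,q^+ .
\end{aligned}
\tag{12}
$$

Here $r_q=1+O(\eta)$ is the ratio of the helicity-averaged rate to the photon-exchange rate. Equation (10) gives $r_b\ge1$ in the SM. By the Cauchy-Schwarz inequality $\chi^2\le\int S^2/V$, with equality for $w\propto S/V$. For a pure bottom sample, and up to $r_b$, this weight is

$$
w_0=\eta\,\frac{Y_-}{Y_+},
\tag{13}
$$

which involves no parton densities.

The weight $w_0$ turns both the signal and the variance into second moments of the densities. The reason is the identity

$$
\mathcal K\eta^2=\tfrac14\,\sigma_F\,x\,\Pi^2,\qquad \sigma_F\equiv\frac{G_F^2s}{\pi}=334\ {\rm pb}.
\tag{14}
$$

Let $\phi=Y_-^2/Y_+$. Substituting $u=1-y$ gives $\phi=u^2-3+4/(1+u^2)$, so $I\equiv\int_0^1\phi\,dy=\pi-8/3$. Define

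$$
X_q=\frac1I\int dx\,dy\;\phi(y)\,\Pi^2\,x\,q^+
\tag{15}
$$

over the acceptance, and let $\hat X_q$ be the same integral with an extra factor $r_q$. Without cuts, scaling violation or propagator, $X_q$ is the momentum fraction carried by $q+\bar q$. Equations (12)–(15) give

$$
\begin{aligned}
\int w_0S&=-\tfrac12\mathcal L\sigma_FI\,\epsilon_b\bar Q_be_b\,g_A^e\,\delta g_A^b\,X_b,\\
\int w_0^2V&=\tfrac14\mathcal L\sigma_FI\,\langle Q_J^2\rangle\sum_q\epsilon_qe_q^2\hat X_q .
\end{aligned}
$$

We obtain the sum rule

$$
\boxed{\ \chi^2(M_+[w_0])=\Big(\pi-\frac83\Big)\mathcal L\,\sigma_F\,(g_A^e\,\delta g_A^b)^2\,\epsilon_bD^2X_b\,f_b\ },\qquad
f_b=\frac{\epsilon_be_b^2X_b}{\sum_q\epsilon_qe_q^2\hat X_q}.
\tag{16}
$$

Keeping only the bottom term in $V$ and setting $r_b=1$ can only increase $\int S^2/V$, and the result is Eq. (16) with $f_b=1$. No weight can exceed that value. The simple weight $w_0$ is therefore optimal up to the purity $f_b$.

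QCD evolution limits $X_b$. In the scheme of Refs. [7,12], the bottom density is evaluated at $\xi=x(1+4m_b^2/Q^2)\ge x$ and at the scale $\mu^2=Q^2+(p_T^j)^2=xys(2-y)\le s$. At fixed $y$ we have $d\xi=dx$, and $\xi$ is an increasing function of $\tau=\ln\mu^2$. Set

$$
m(\tau)=\int_{\xi(\tau)}^1dz\;z\,b^+(z,\tau).
$$

In the LO evolution equation, gluon emission only lowers $z$, so it cannot increase this integral. Gluon splitting adds at most $(\alpha_s/2\pi)\langle x\rangle_g/3$ per unit $\tau$, where $\langle x\rangle_g$ is the gluon momentum fraction and $\int_0^1z[z^2+(1-z)^2]\,dz=1/3$. Hence

$$
\frac{dm}{d\tau}\le-\frac{d\xi}{d\tau}\,\xi\,b^+(\xi,\tau)+\frac{\alpha_s}{6\pi}\langle x\rangle_g .
\tag{17}
$$

We integrate from $\mu=m_b$, where $m=0$, and use $m\ge0$ at the upper end. With one-loop five-flavor running, every $y$ obeys

$$
\int dx\,x\,b^+\le\frac{2}{23}\,\langle x\rangle_g^{\max}\,\ln\frac{\alpha_s(m_b)}{\alpha_s(\sqrt s)}<0.03 .
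\tag{18}
$$

The last step uses $\alpha_s(m_b)/\alpha_s(\sqrt s)=1.85$ and $\langle x\rangle_g\le16/31$, the asymptotic value that the gluon fraction approaches from below. Thus $X_b<0.03$, and the same holds for any other positive weight in $y$.

This lets us complete the error of the WSSA. By Eqs. (9), (10) and (14), the pure $Z$ bottom term of $\sigma_1^Q$ has magnitude

$$
\tfrac13\,\sigma_F\left[(g_V^e)^2+(g_A^e)^2\right]g_V^bg_A^b\;\epsilon_b|\bar Q_b|\,X_b' ,
\tag{19}
$$

where $X_b'$ is Eq. (15) with $\phi/I$ replaced by $3Y_-/2$. This is the term with coefficient 4.6 in Eq. (4). For $s_W^2=0.222$, one unit in Eq. (4) is therefore $u_0=1.08\ {\rm pb}\times\epsilon_b|\bar Q_b|X_b'$. The WSSA has

$$
\chi^2=\frac{\mathcal LP^2u_0^2\,(\delta a_1-A\,\delta a_0)^2}{\bar\sigma\,\langle Q_J^2\rangle},
$$

and it reaches $\chi^2=1$ at the mirror point for

$$
\mathcal L=\frac{0.0126\ {\rm fb}^{-1}}{(DX_b')^2}\ \ {\rm (i)},\qquad
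\mathcal L=\frac{0.173\ {\rm fb}^{-1}}{(DX_b')^2}\ \ {\rm (ii)} .
\tag{20}
$$

By Eq. (18), these exceed the values of Ref. [7] even for a perfect charge tag.

For illustration we choose benchmark values, which are estimates and not part of the derivation. The ratio $4.6/13.0$ in Eq. (4) corresponds to $\langle\eta\rangle\simeq0.074$, or $Q\simeq20$ GeV. Evolution up to that scale with $\langle x\rangle_g=0.45$ gives a bottom momentum fraction near $0.012$. Allowing for the cuts, the mass and the propagator, we take $X_b=X_b'=\hat X_b=0.008$. For the other flavors we take typical momentum fractions, $\hat X_u=0.28$, $\hat X_d+\hat X_s=0.20$ and $\hat X_c=0.035$. Then $f_b=0.50$ in (i) and $0.088$ in (ii).

**Table I.** Total luminosity in ${\rm fb}^{-1}$ for $\chi^2=1$ at the mirror point, where $|\delta g_A^b|=0.165$.

| Observable | (i) | (ii) |
|---|---|---|
| WSSA as quoted in Ref. [7], both helicities | $1.2$ | $73$ |
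| WSSA, lower limit from Eqs. (18) and (20) | $14/D^2$ | $190/D^2$ |
| WSSA, benchmark | $200/D^2$ | $2700/D^2$ |
| $M_+[1]$, benchmark | $1.4/D^2$ | $15/D^2$ |
| $M_+[w_0]$, benchmark | $0.33/D^2$ | $2.6/D^2$ |

The weight $w_0$ adds a factor of 4 to 6 to Eq. (11), for a total gain of about 600 in (i) and 1000 in (ii). The charge tags considered in Ref. [4], correct in 65% and 80% of jets, have $D=0.3$ and $0.6$. With these tags, scenario (i) and $100\ {\rm fb}^{-1}$, the moment $M_+[w_0]$ has statistical errors on $\kappa_A$ of $0.063$ and $0.032$. It separates the mirror point by $5\sigma$ and $10\sigma$. The WSSA stays below $0.5\sigma$.

The same steps apply to the vector coupling. For the charge-blind sum $\sum_ih_i\eta_i$, the $\gamma Z$ term of $U_b$ gives

$$
\chi^2=\tfrac43\,P^2\mathcal L\,\sigma_F\,(g_A^e\,\delta g_V^b)^2\,\epsilon_bX_bf_b ,
\tag{21}
$$

with $\phi/I$ replaced by $3Y_+/4$ in Eq. (15). The same benchmark gives mirror-point thresholds of about $0.3$ and $2\ {\rm fb}^{-1}$. The unweighted asymmetry of Ref. [6] needs $1.0$ and $8.0\ {\rm fb}^{-1}$ in total. This comparison is only indicative, since those values are computed at NNLO.

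**The valence background:** The sum over helicities keeps the photon-exchange term of mistagged valence quarks. In Eq. (4) this term is about 10 to 100 times the signal, so a direct subtraction would need a very precise mistag rate. It can instead be removed through its dependence on $y$.

At fixed $x$, the cut on $(p_T^j)^2=xsy(1-y)$ leaves $y_0<y<1-y_0$. The signal, the variance and the background have the forms

$$
S=\beta\,\frac{Y_-}{y},\qquad V=v\,\frac{Y_+}{y^2},\qquad B=t\,\frac{Y_+}{y^2},
\tag{22}
$$

with $\beta\propto\Pi b^+$, $v\propto\sum_q\epsilon_qe_q^2r_qq^+$ and $t\propto\sum_q\epsilon_qe_q^2\bar Q_qq^-$. If the light-jet mistag rate is constant, as in Ref. [7], the shape of $B$ is that of the far larger sample of untagged light jets. We leave its normalization free at each $x$ and use

$$
w_\perp=\frac{S-cB}{V},\qquad c=\frac{\int SB/V\,dy}{\int B^2/V\,dy}.
\tag{23}
$$

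Then $\int w_\perp B\,dy=0$, so the background cancels whatever its size. Any weight with this property has $\int wS=\int w(S-cB)$. By Cauchy-Schwarz, $w_\perp$ is the best of them, and it keeps a fraction $1-C$ of the optimal $\chi^2$ at that $x$, where

$$
C=\frac{\left(\int\rho\,\beta t/v\right)^2}{\int\phi\,\beta^2/v\;\int\psi\,t^2/v},\qquad
\rho=2-y,\quad\psi=\frac{Y_+}{y^2}.
\tag{24}
$$

In the scaling limit $\beta$, $v$ and $t$ do not depend on $y$, and $C$ reduces to $C_0=(\int\rho)^2/(\int\phi\int\psi)$. The integrals are

$$
\begin{aligned}
\int\rho&=\tfrac32(1-2y_0),\\
\int\phi&=\Big[\tfrac13u^3-3u+4\arctan u\Big]_{y_0}^{1-y_0},\\
\int\psi&=\Big[y-2\ln y-\tfrac2y\Big]_{y_0}^{1-y_0}.
\end{aligned}
\tag{25}
$$

For small $y_0$, $C_0\simeq9y_0/(8I)$. The cost is small because the abundant low-$y$ events fix the background while carrying almost no signal.

Scaling violation can be controlled. Suppose that, as $y$ increases, $F=\beta^2/v$ never falls by more than a factor $\Lambda_1$, and $G=t^2/v$ never rises by more than a factor $\Lambda_2$. We claim that

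$$
C\le\Lambda_1\Lambda_2\,C_0 .
\tag{26}
$$

To see this, let $F^*(y)=\max_{y'\le y}F(y')$ and $G^*(y)=\max_{y'\ge y}G(y')$. Then $F^*$ is nondecreasing and $G^*$ is nonincreasing, with $F\le F^*\le\Lambda_1F$ and $G\le G^*\le\Lambda_2G$. Denote normalized averages by their weight. The ratio $\phi/\rho=\rho/\psi=yY_-/Y_+$ increases with $y$. Chebyshev's integral inequality therefore gives $\langle F^*\rangle_\rho\le\langle F^*\rangle_\phi$ and $\langle G^*\rangle_\rho\le\langle G^*\rangle_\psi$. Hence

$$
\langle\beta t/v\rangle_\rho^2\le\langle F\rangle_\rho\langle G\rangle_\rho
\le\langle F^*\rangle_\phi\langle G^*\rangle_\psi
\le\Lambda_1\Lambda_2\langle F\rangle_\phi\langle G\rangle_\psi ,
$$

which is Eq. (26).

Growth of the bottom density with $Q^2$ works in the favorable direction. The propagator contributes at most $(1+xs/M_Z^2)^2$ to $\Lambda_1$, which is $1.07$, $1.13$ and $1.33$ for the three rows of Table II.

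One can also dispense with a measured shape and cancel every background with $t=t_0(x)+t_1(x)\ln y$, for arbitrary $t_0$ and $t_1$. To first order in $\ln Q^2$, this includes valence evolution, a heavy quark-antiquark asymmetry in the proton [13], and a constant offset in the measured jet charge. Put $\ell=\ln y-\langle\ln y\rangle_\psi$. For constant $\beta$ and $v$ the shapes $1$ and $\ell$ are orthogonal, so the second projection adds the loss

$$
C_1=\frac{(\int\rho\,\ell)^2}{\int\phi\;\int\psi\,\ell^2}.
\tag{27}
$$

**Table II.** Cost of the cancellation for constant $\beta$ and $v$. The last two columns give the remaining gain in luminosity over the best possible $M_-[w]$ at the same $x$.

| $x$ | $y_0$ | $\int\phi$ | $\int\psi$ | $\int\rho\ell$ | $\int\psi\ell^2$ | $C_0$ | $C_1$ | $360(1-C_0)$ | $360(1-C_0-C_1)$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.014 | 0.10 | 0.375 | 14.18 | 0.883 | 3.95 | 0.271 | 0.525 | 260 | 73 |
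| 0.027 | 0.05 | 0.425 | 32.91 | 1.668 | 13.69 | 0.130 | 0.479 | 310 | 140 |
| 0.064 | 0.02 | 0.455 | 91.14 | 2.851 | 52.7 | 0.050 | 0.339 | 340 | 220 |

Most of the gain in Eq. (7) thus survives the first projection, and a large factor survives both. The cost is higher at smaller $x$, where the $y$ range closes. It is not included in Table I.

Some effects are not removed by these weights:

- The $\gamma Z$ term of mistagged charm has the shape of the signal, and $\epsilon_b\bar Q_bX_b$ sets the normalization. Both must be calibrated, as they must for the WSSA.
- Two-photon exchange and lepton-quark interference [14] produce a charge asymmetry of order $\alpha|e_b|/\pi$ times logarithms. It must be subtracted from the $\gamma Z$ asymmetry, which is about $0.1\,Y_-/Y_+$ at $Q=20$ GeV.
- Longitudinal structure functions and detector biases with a different dependence on $y$ are outside the two-parameter form above.

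We have not computed these effects. Like those of Ref. [7], our projections are statistical.

**Conclusions:** The axial $Zb\bar b$ coupling in DIS is best measured by adding the beam helicities. For the $\gamma Z$ interference this lowers the required luminosity by $(g_A^e/Pg_V^e)^2$ relative to any charge-weighted helicity difference, to all orders in QCD. At LO the weight $\eta Y_-/Y_+$ is optimal up to the sample purity, and Eq. (16) gives its reach in closed form. The valence background can be cancelled at one beam energy, at the cost bounded in Eq. (26).

Once the fluctuations of the jet charge are counted, the WSSA cannot separate the mirror point at the luminosities previously quoted. For our benchmark with good tagging, the helicity sum does so at $5\sigma$ or more with $100\ {\rm fb}^{-1}$. Its precision is then comparable to the few-percent shift in $\kappa_A$ suggested by $A_{\rm FB}^b$, so it would not settle that anomaly alone.
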